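\documentclass[11pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\disp}{\mathrm{disp}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\Large\textbf{Empty boxes on the torus and the golden ratio}}

\vspace{8mm}

{\footnotesize \textbf{Keywords:} dispersion, largest empty box, Fibonacci lattice, real quadratic field, permutation}

{\footnotesize \textbf{Mathematics Subject Classification (2020):} 11K38, 52C15, 11H06, 05A05}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4mm}

\begin{abstract}
Any $n \ge 2$ points on the two-dimensional torus leave an axis-parallel box of area $2/n$ empty. This bound was known to be sharp when $n$ is a Fibonacci number or twice a Fibonacci number. We prove that it is sharp for every sufficiently large $n$, which determines the minimal dispersion of the torus exactly for all but finitely many $n$. Our optimal sets are graphs of permutations. At each aspect ratio they resemble the ring of integers of $\mathbb{Q}(\sqrt{5})$, with a scaling that drifts slowly as the aspect ratio changes.
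\end{abstract}

\section{Introduction}

The size of the largest empty box is one of the basic measures of how evenly a finite set is distributed. Its smallest possible value is rarely known exactly, and the known extremal sets in two dimensions are tied to the Fibonacci numbers. In this paper we show that on the torus the exact value is nevertheless given by the same formula for all large cardinalities.

We identify subsets of $\T^2=\R^2/\Z^2$ with $\Z^2$-periodic subsets of the plane. A \emph{box} is an open axis-parallel rectangle with both sides at most $1$. The \emph{dispersion} $\disp(P)$ of a finite set $P \subset \T^2$ is the supremum of the areas of the boxes disjoint from $P$, and the \emph{minimal dispersion} is
\[ \disp(n)=\inf \{ \disp(P) \, : \, P \subset \T^2, \ |P|=n \} . \]
Ullrich \cite{UL} proved that $\disp(n) \ge 2/n$ for $n \ge 2$. Breneis and Hinrichs \cite{BH} showed that the Fibonacci lattices attain this bound. They also found all integration lattices that attain it, and these have $F_m$ or $2F_m$ points, where $F_m$ is a Fibonacci number. For general $n$, monotonicity then gives
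\[ \frac{2}{n} \le \disp(n) \le \frac{2.618\ldots+o(1)}{n} . \]
As far as we know, even the existence of $\lim_{n \to \infty} n\,\disp(n)$ has remained open. Our main result closes the gap, with no error term.

\begin{thm}\label{maintheorem} There is an integer $n_0$ such that $\disp(n)=2/n$ for all $n \ge n_0$.
\end{thm}

Thus for all small $\varepsilon>0$, the least number of points needed to meet every box of area greater than $\varepsilon$ is exactly $\lceil 2/\varepsilon \rceil$. Some restriction on $n$ is necessary, since $\disp(7)>2/7$ by Lemma \ref{lowerlemma} below. Our $n_0$ is effective but very large, and we do not determine the finite set of exceptions.

For odd $n$, a set of dispersion $2/n$ must be a translate of
\[ P_{\pi}=\left\{ \left( \frac{\pi(i)}{n}, \frac{i}{n} \right) \, : \, i \in \Z/n\Z \right\} \]
for some permutation $\pi$ of $\Z/n\Z$. We construct many such permutations, whatever the parity of $n$.

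\begin{thm}\label{permutationtheorem} For all sufficiently large $n$, there are at least $n^{n/200}$ permutations $\pi$ of $\Z/n\Z$ with $\disp(P_{\pi})=2/n$.
\end{thm}

Each of them satisfies $\pi(A) \cap B \neq \emptyset$ for all cyclic intervals $A,B$ with $(|A|+1)(|B|+1)>2n$.

Let us describe the difficulty, and the way around it. Let $\varphi=(1+\sqrt{5})/2$. The ring $\Z[\varphi]$, embedded in the plane and scaled to density $n$, has no empty box of area greater than $1.8944\ldots/n$. So there is a little room at all aspect ratios except the two extreme ones. At those there is none, as every row and every column of the $n \times n$ grid has to be used exactly once. Fitting the lattice to the rows fixes its horizontal scale up to a unit of $\Z[\varphi]$, and fitting it to the columns fixes its vertical scale. The two requirements are compatible only if $n$ is close to a Fibonacci number.

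We first spend part of the room to release about one percent of the points from the lattice. We then change the scale of the lattice in many small steps, at widely separated aspect ratios. Each step damages the lattice along a sparse family of slanted lines. There is too much damage in total to repair with separate points, but one released point can take part in the repairs at every step. A simple routing lemma arranges this, and produces a permutation.

Section \ref{contextsection} collects notation and known facts. In Section \ref{latticesection} we construct a sequence of lattices leading from the rows to the columns. In Section \ref{permutationsection} we turn it into a permutation and prove both theorems.

\section{Context}\label{contextsection}

\subsection{Notation}

All rectangles are axis-parallel. The area of a rectangle $R$ is $|R|$, and $cR$ is the concentric rectangle with sides multiplied by $c$. The coordinates of a point $z$ are $x(z)$ and $y(z)$. The \emph{gaps} of a finite subset of $\T=\R/\Z$ are the lengths of the complementary arcs. We use $F_0=0$, $F_1=1$, and write $\overline{\xi}$ for the conjugate of $\xi \in \Z[\varphi]$.

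The construction involves constants $C,M,D,J$, chosen in this order, none depending on $n$. The constant $C \ge 34$ comes from Lemma \ref{transitionlemma}, and $M \ge 1000C$ is a sufficiently large power of $2$. Then $D$ is large in terms of $M$, and the integer $J$ is large in terms of $M$ and $D$. Finally, $n$ is large in terms of all of these. Implied constants in $O(\cdot)$ are absolute. The symbols $\asymp$ and $o(1)$ refer to $n \to \infty$ with $C,M,D,J$ fixed.

\subsection{Dispersion}

Dispersion with respect to boxes goes back to Rote and Tichy \cite{RT}. We refer to Bukh and Chao \cite{BC} for bounds in the cube and on the torus in higher dimensions. In the unit square, Kritzinger and Wiart \cite{KW} modified the Fibonacci lattice to obtain dispersion $(\varphi^3/\sqrt{5}+o(1))/n$. Lachmann and Wiart \cite{LW} studied empty boxes in general planar lattices, among which $\Z[\varphi]$ is the best. The same lattice appears in the work of Chor, Leiserson, Rivest and Shearer \cite{CLRS} on the corresponding packing problem.

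The inequality in the next lemma is that of Ullrich \cite{UL}. The structure of sets attaining it was investigated in \cite{BH}.

\begin{lem}\label{lowerlemma} Let $P \subset \T^2$ have $n \ge 2$ points. Then $\disp(P) \ge 2/n$. If $n$ is odd and equality holds, then $P$ is a translate of some $P_{\pi}$. Moreover, $\disp(7)>2/7$.
\end{lem}

\begin{proof} We allow repeated points. List the second coordinates in increasing order, with multiplicity, as $(y_i)_{i \in \Z}$, where $y_{i+n}=y_i+1$. The strip $y_{i-1}<y<y_{i+1}$ contains at most one point of $P$ per period, so it contains an empty box of area $y_{i+1}-y_{i-1}$. These areas sum to $2$ over $1 \le i \le n$, which proves the inequality. In case of equality $y_{i+2}=y_i+2/n$ for all $i$, and for odd $n$ this gives $y_{i+1}=y_i+1/n$. The same applies to the first coordinates.

Dispersion is a continuous function of the $n$ points, so it remains to rule out $\disp(P_{\pi})=2/7$ for $n=7$. Boxes of height $3/7$ would force $\pi(i+1)-\pi(i)=\pm 3$ for all $i$. As $\pi$ is injective, the sign is constant. Up to translation and reflection, four consecutive values of $\pi$ then form the set $\{0,2,3,6\}$. This leaves an empty box of area $(3/7)(5/7)>2/7$.
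\end{proof}

\subsection{The golden ratio}

We need two known facts, and include their short proofs. The first is a special case of the three distance theorem \cite{SO}, and the second gives the constant of \cite{KW,LW}.

\begin{lem}\label{rotationlemma} For $k \ge 2$, any $k$ consecutive terms of the sequence $i/\varphi \pmod{\Z}$ have all gaps at most $1.91/(k+1)$.
\end{lem}

\begin{proof} Choose $m \ge 3$ with $F_m \le k<F_{m+1}$, and keep only $F_m$ consecutive indices. For each of these indices $i$, one of $i+F_{m-1}$ and $i-F_{m-2}$ is also kept. Since $F_j/\varphi-F_{j-1}=(-1)^{j-1}\varphi^{-j}$, both steps move $i/\varphi$ in the same direction on $\T$, by at most $\varphi^{2-m}$. Hence all gaps are at most $\varphi^{2-m}$, and
\[ (k+1)\varphi^{2-m} \le F_{m+1}\varphi^{2-m} = \frac{\varphi^3}{\sqrt{5}} \left( 1+(-1)^m \varphi^{-2m-2} \right) \le \frac{5}{\varphi^2}<1.91 . \qedhere \]
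\end{proof}

\begin{lem}\label{goldenlemma} The lattice $\Lambda=\{ (\xi,\overline{\xi}) : \xi \in \Z[\varphi] \}$, which has covolume $\sqrt{5}$, meets every closed rectangle of area at least $\varphi^3$.
\end{lem}

\begin{proof} Multiplication by the unit $\varphi$ acts as $(x,y) \mapsto (\varphi x,-y/\varphi)$, and preserves both $\Lambda$ and area. We may therefore assume that the height of the rectangle is in $[\varphi,\varphi^2)$, so that its width exceeds $\varphi$. The horizontal strip spanned by the rectangle contains a point of $\Lambda$, because $\Z[\varphi]$ is dense in $\R$. As $1+1/\varphi=\varphi$, from any point of the strip one of the lattice steps $(1,1)$ and $(\varphi,-1/\varphi)$ stays in the strip, and so does one of their negatives. We can thus walk through the strip in both directions with horizontal steps at most $\varphi$, and the walk visits the rectangle.
\end{proof}

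\section{Lattices between rows and columns}\label{latticesection}

Throughout the rest of the paper, let
\[ \beta=\frac{34}{\varphi}-21=0.01315\ldots, \qquad \rho=1-\beta=22-\frac{34}{\varphi} . \]
Our lattices will have about $\rho n$ points on the torus. Their models are
\[ \Gamma(t)=\left\{ \left( t\xi, \frac{\overline{\xi}}{\sqrt{5}\rho n t} \right) \, : \, \xi \in \Z[\varphi] \right\}, \qquad t>0, \]
of covolume $1/(\rho n)$. The action of the units shows that $\Gamma(\varphi^2 t)=\Gamma(t)$, and that the reflection of $\Gamma(t)$ in the horizontal axis is $\Gamma(\varphi t)$. The family is also invariant under exchanging the two coordinates.

\subsection{Regular lattices}

To look at rectangles of width $w$ and area $2/n$, we apply the map $T_w(x,y)=(x/w,nwy)$, which turns them into $1 \times 2$ rectangles. For a matrix $G=(g_{ij})$,
\begin{equation}\label{conjugation}
T_wGT_w^{-1}=\begin{pmatrix} g_{11} & g_{12}/(nw^2) \\ nw^2g_{21} & g_{22} \end{pmatrix} .
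\end{equation}
We call $L=G\Gamma(t)$ \emph{regular at width $w$} if all entries of $T_wGT_w^{-1}-I$ are at most $10^{-3}$ in absolute value.

\begin{lem}\label{regularlemma} Let $L$ be regular at width $w$.
\begin{enumerate}
\item[(i)] If $B$ has width $w$ and area $2/n$, then every translate of $L$ meets $0.985B$.
\item[(ii)] The lattice $T_wL$ has a basis of vectors of length $O(1)$, and its covolume is between $1/2$ and $2$.
\end{enumerate}
\end{lem}

\begin{proof} We may assume that $B$ is centered at the origin. We have $\varphi^3/(\sqrt{5}\rho)<1.92<2 \cdot 0.98^2$. By Lemma \ref{goldenlemma}, every translate of $T_w\Gamma(t)$ therefore meets $[-0.49,0.49] \times [-0.98,0.98]$. The matrix $T_wGT_w^{-1}$ changes each coordinate of a point of this rectangle by less than $0.0015$, which proves (i).

For (ii), note that $T_w\Gamma(t)$ is the image of $\Lambda$ under $\mathrm{diag}(s,1/(\sqrt{5}\rho s))$ with $s=t/w$. Using the units, we can replace $s$ by a number in $[1,\varphi^2)$.
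\end{proof}

\subsection{Fitting a lattice to the rows}

The next lemma puts one point on each row $y=i/n$. Most of the points nearly form a lattice, and the remaining ones are spread evenly over the torus.

\begin{lem}\label{rowlemma} There exist a lattice $L_0=G_0\Gamma(\varphi/\rho)$ containing $\Z^2$, with
\begin{equation}\label{G0}
G_0=\begin{pmatrix} 1+o(1) & O(1) \\ O(1/n) & 1+o(1) \end{pmatrix},
\end{equation}
points $x_i \in \T$ for $i \in \Z/n\Z$, and a partition of the indices into \emph{main} and \emph{spare} ones, with the following properties.
\begin{enumerate}
\item[(i)] The main indices are in bijection with $L_0/\Z^2$. The point corresponding to $i$ is $(x_i,i/n+e_i)$ with $0 \le e_i<34/n$.
\item[(ii)] For $2 \le k \le 2M$, any $k$ cyclically consecutive terms of $(x_i)$ have all gaps at most $1.94/(k+1)$.
\item[(iii)] Let $R \subseteq [0,1)^2$ be a rectangle of fixed width and of height at least $n^{-3/4}$. The number of spare $i$ with $(x_i,i/n) \in R$ is $(\beta+o(1))n|R|$, uniformly in $R$.
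\end{enumerate}
\end{lem}

\begin{proof} Let $h=\lfloor n^{7/8} \rfloor$, let $q$ be an integer nearest to $n/\varphi-\rho h$, and set
\[ \gamma=\frac{q}{n}, \qquad \Delta=\gamma-\frac{1}{\varphi}, \qquad \sigma=22-34\gamma=\rho-34\Delta . \]
Then $|\Delta+\rho h/n| \le 1/(2n)$. In particular $\gamma \to 1/\varphi$ and $\sigma \to \rho$. For $(i,m) \in \Z^2$, define the linear forms
\[ u=i\gamma-m, \qquad Y=\frac{1}{n} \left( i+\frac{34u}{\sigma} \right), \qquad X=\frac{u}{\sigma}+hY, \]
and let $L_0$ be the set of all points $(X,Y)$. The pair $(i,m)=(-34,-22)$ has $u=\sigma$ and gives the point $(1,0)$. The pair $(n,q)$ has $u=0$ and gives $(h,1)$. Hence $\Z^2 \subseteq L_0$.

Put $\xi=i/\varphi-m$. This runs through $\Z[\varphi]$, and we have $i=(\xi-\overline{\xi})/\sqrt{5}$ and $u=\xi+\Delta i$. Substituting, we find
\[ X=\frac{(1+34h/n)\xi+(\Delta+\rho h/n)i}{\sigma}, \qquad Y=\frac{\rho i+34\xi}{\sigma n} . \]
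The points $(X_0,Y_0)=(\xi/\rho,-\overline{\xi}/(\sqrt{5}n))$ form $\Gamma(\varphi/\rho)$. Since $\xi=\rho X_0$ and $i=\rho X_0/\sqrt{5}+nY_0$, the last display gives \eqref{G0}.

Let $u_i=\{ i\gamma \}$ be the fractional part, and call $i$ main if $u_i<\sigma$. For main $i$, let $x_i$ be the value of $X$ at $(i,\lfloor i\gamma \rfloor)$. For spare $i$, let $x_i=hi/n$. Both are taken modulo $1$. Each class of $L_0/\Z^2$ has exactly one representative with $0 \le u<\sigma$ and $0 \le i<n$, as we see by first adding a multiple of $(-34,-22)$ and then a multiple of $(n,q)$. This proves (i).

The function $\psi(u)=\min \{ u/\sigma,1 \}$ on $[0,1]$ induces a continuous monotone map of $\T$ onto itself, with Lipschitz constant $1/\sigma$. For all indices,
\[ x_i \equiv \psi(u_i)+\frac{hi}{n}+O \left( \frac{h}{n} \right) \pmod{\Z} . \]
On a bounded number of consecutive indices, $hi/n$ is constant up to $o(1)$, and $u_i$ is a translate of $i/\varphi$ up to $o(1)$. By Lemma \ref{rotationlemma}, the gaps in (ii) are at most $1.91/(\rho(k+1))+o(1)$. As $1.91/\rho<1.936$, this proves (ii).

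Finally, let $R=I \times I'$. Apart from at most two incomplete runs, the indices with $i/n \in I'$ and $\{ hi/n \} \in I$ form $(1+o(1))h|I'|$ runs of consecutive integers, each of length $(1+o(1))n|I|/h$. Both of these quantities tend to infinity. For each fixed integer $l \neq 0$, the sum of $e^{2\pi \sqrt{-1}\, l i\gamma}$ over a run is bounded, because $\gamma$ tends to an irrational number. By Weyl's criterion, the proportion of spare indices in each run is $1-\sigma+o(1)=\beta+o(1)$, uniformly over the runs. This proves (iii).
\end{proof}

Let $L_J$ be obtained from $L_0$ by exchanging the coordinates. It is fitted to the columns $x=i/n$ in the same way, through the points $(i/n,x_i)$. Accordingly, we speak of main and spare rows, and of main and spare columns.

\subsection{Changing the scale}

Put $t_0=\varphi/\rho$. We can write $L_J=G_J\Gamma(t_J)$, where $G_J$ is obtained from $G_0$ by exchanging both its rows and its columns, and where $1 \le t_J/t_0<\varphi^2$. For $0<k<J$, set $t_k=t_0(t_J/t_0)^{k/J}$.

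By Lemma \ref{regularlemma} (ii) with $w=n^{-1/2}$, the lattice $\Gamma(t_k)$ contains points within $O(n^{-1/2})$ of $(1,0)$ and of $(0,1)$. For $0<k<J$, let $G_k$ send these points to $(1,0)$ and $(0,1)$. Then
\begin{equation}\label{Gk}
G_k=I+O(n^{-1/2}), \qquad L_k:=G_k\Gamma(t_k) \supseteq \Z^2 .
\end{equation}
All of $L_0,\ldots,L_J$ have covolume $(1+o(1))/(\rho n)$.

We will pass from $L_{j-1}$ to $L_j$ at the width $w_j$, where
\[ w_0=1, \qquad w_j=n^{-0.45-0.1(j-1)/(J-1)} \quad (1 \le j \le J), \qquad w_{J+1}=\frac{1}{n} . \]
Note that $w_{j+1}=o(w_j)$ for $0 \le j \le J$. Since $M$ is large, \eqref{conjugation}, \eqref{G0} and \eqref{Gk} show that for $0 \le k \le J$,
\begin{equation}\label{regularrange}
L_k \textrm{ is regular at every } w \in [w_{k+1}/M,Mw_k] \cap [M/n,1/M] .
\end{equation}

For $1 \le j \le J$, let $\| z \|_j=\max \{ |x(z)|/w_j, \, nw_j|y(z)| \}$. We refer to distance in this norm as \emph{$j$-distance}. With $U_j=\lceil 1/(Dw_j) \rceil$ and $V_j=\lceil nw_j/D \rceil$, consider the $\Z^2$-periodic union of lines
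\[ \Sigma_j=\{ (x,y) \, : \, U_jx+V_jy \in \Z \textrm{ or } U_jx-V_jy \in \Z \} . \]
The components of its complement are rhombi, whose diagonals are horizontal and vertical and have $j$-length $(1+o(1))D$.

\begin{lem}\label{transitionlemma} There is an absolute constant $C \ge 34$ such that for each $1 \le j \le J$ there exists an injective map $\Phi_j$ from a $\Z^2$-periodic subset of $L_{j-1}$ into $L_j$, commuting with integer translations, with the following properties.
\begin{enumerate}
\item[(i)] We have $\| \Phi_j(p)-p \|_j \le C$ on the domain of $\Phi_j$.
\item[(ii)] The domain contains all points of $L_{j-1}$, and the image contains all points of $L_j$, whose $j$-distance from $\Sigma_j$ exceeds $2C$.
\item[(iii)] For each rhombus $Q$ there is a vector $\tau_Q$ with $\| \tau_Q \|_j \le C$ such that $\| \Phi_j(p)-p-\tau_Q \|_j \le M^{-2}$ for all $p \in Q$ in the domain.
\end{enumerate}
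\end{lem}

\begin{proof} We have $L_j=AL_{j-1}$ with $A=G_j\,\mathrm{diag}(s,1/s)\,G_{j-1}^{-1}$ and $s=t_j/t_{j-1}=1+O(1/J)$. At the width $w_j$, the conjugates \eqref{conjugation} of both $G_{j-1}$ and $G_j$ are $I+o(1)$. Hence $A-I$ and $A^{-1}-I$ have operator norm $O(1/J)$ with respect to $\| \cdot \|_j$.

By Lemma \ref{regularlemma} (ii), there is an absolute constant $C_1$ such that for each rhombus $Q$ we can choose $p_Q \in L_{j-1}$ and $p_Q' \in L_j$ within $j$-distance $C_1$ of its center. We make these choices periodically. Put $\tau_Q=p_Q'-p_Q$ and $C=\max \{ 2C_1+1,34 \}$. The affine map $\Psi_Q(p)=p_Q'+A(p-p_Q)$ sends $L_{j-1}$ bijectively onto $L_j$, and for $z \in Q$,
\[ \| \Psi_Q(z)-z-\tau_Q \|_j=O(D/J), \qquad \| \Psi_Q^{-1}(z)-z+\tau_Q \|_j=O(D/J) . \]
We take $J$ so large that both errors are at most $M^{-2}$. Then $\Psi_Q$ and $\Psi_Q^{-1}$ move the points of $Q$ by $j$-distance at most $C$.

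Define $\Phi_j=\Psi_Q$ on those points of $L_{j-1} \cap Q$ whose $j$-distance from $\Sigma_j$ exceeds $C$. Their images stay in $Q$, so $\Phi_j$ is injective. If $p' \in L_j \cap Q$ has $j$-distance greater than $2C$ from $\Sigma_j$, then $\Psi_Q^{-1}(p')$ is one of these points. All three claims follow.
\end{proof}

\section{Permutations with minimal dispersion}\label{permutationsection}

\subsection{A routing lemma}

For $0 \le j \le J$, let $a_j$ be the largest integer power of $2$ not exceeding $w_j/M^2$. For $1 \le j \le J+1$, let $b_j$ be the largest one not exceeding $1/(M^2nw_j)$. Thus $a_j$ decreases, $b_j$ increases, and $a_0=b_{J+1}=M^{-2}$.

For $0 \le k \le J$, partition $[0,1)^2$ into half-open dyadic rectangles of size $a_k \times b_{k+1}$, called the \emph{blocks of level $k$}. The number of blocks of each level is a power of $2$, and is $o(n)$. We can therefore fix an integer
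\begin{equation}\label{Ndefinition}
N=\left( \rho+\frac{\beta}{2}+o(1) \right) n
\end{equation}
such that $N|R|$ is an integer for every block $R$.

A \emph{chain} is a sequence of blocks $R_k=I_k \times I_k'$, one of each level, with $I_0 \supseteq \cdots \supseteq I_J$ and $I_0' \subseteq \cdots \subseteq I_J'$. Every point of $I_J \times I_0'$ then lies in all blocks of the chain. A \emph{request} consists of a point of $\T^2$, its \emph{target}, and an interval of levels, at which it is \emph{active}.

The following lemma is a form of the usual stage-by-stage argument for switching networks, see \cite{BE}.

\begin{lem}\label{routinglemma} Consider a family of requests. Assume that for every $k$ and every block $R$ of level $k$, at most $N|R|$ requests active at level $k$ have their target in $R$. Then there is a list of $N$ chains in which every block $R$ occurs exactly $N|R|$ times, and each request can be assigned to a member of the list so that the following hold.
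\begin{enumerate}
\item[(i)] At each level where a request is active, its target lies in the block of its chain.
\item[(ii)] Requests that are active at a common level are assigned to different members of the list.
\end{enumerate}
\end{lem}

\begin{proof} Give each block $R$ exactly $N|R|$ slots. At each level, give every active request its own slot in the block containing its target.

For $k<J$, a dyadic rectangle $E$ of size $a_k \times b_{k+2}$ is a union of blocks of level $k$, and also a union of blocks of level $k+1$. It has $N|E|$ slots at each of the two levels. The requests with target in $E$ that are active at both levels define a partial bijection between these two sets of slots. Extend it arbitrarily to a bijection. Following these bijections from level $0$ to level $J$ partitions all slots into $N$ chains, and the slots of each request lie on a single chain.
\end{proof}

\subsection{Construction of the permutations}

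We use two kinds of requests.

\medskip

\noindent\textbf{Threads.} A \emph{thread} is a maximal sequence $(p_k)_{r \le k \le s}$ with $p_k \in L_k$ and $p_k=\Phi_k(p_{k-1})$ for $r<k \le s$, considered modulo integer translations. Each point of $L_k/\Z^2$ belongs to exactly one thread.

The target $z$ of the thread is $(x(p_s),y(p_r))$, with two modifications. If $r=0$, then $p_0$ corresponds to a main row $i$, and we replace $y(p_0)$ by $i/n$. If $s=J$, we likewise replace $x(p_J)$ by the coordinate of the corresponding main column. The thread is active at the levels $k \in [0,J]$ with $r-1 \le k \le s+1$. Summing the displacements in Lemmas \ref{rowlemma} (i) and \ref{transitionlemma} (i) gives
\begin{equation}\label{targetestimate}
|x(z)-x(p_k)| \le 2Cw_{k+1}, \qquad |y(z)-y(p_k)| \le \frac{2C}{nw_k} \qquad (r \le k \le s).
\end{equation}

\medskip

\noindent\textbf{Repairs.} For $1 \le j \le J$, a \emph{$j$-cell} is a half-open dyadic rectangle of size $a_j \times b_j$. It is the intersection of a block of level $j-1$ and a block of level $j$. Call it \emph{marked} if its $j$-distance from $\Sigma_j$ is at most $2M$. For every marked $j$-cell in $[0,1)^2$ we make a request whose target is its center, active at the levels $j-1$ and $j$.

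\begin{lem}\label{loadlemma} For every block $R$ of level $k$, the number of threads with $r \le k \le s$ and target in $R$ is $(\rho+o(1))n|R|$. The number of all other requests active at level $k$ with target in $R$ is $O(M^5/D)\,n|R|$. Both estimates are uniform in $R$.
\end{lem}

\begin{proof} The block $R$ has width $\asymp w_k$ and height $\asymp 1/(nw_{k+1})$, so the errors in \eqref{targetestimate} are negligible compared with its sides. The first number thus lies between the numbers of points of $L_k$ in $(1-o(1))R$ and in $(1+o(1))R$. Apply $T_w$ with $w=\sqrt{w_kw_{k+1}}$. Both sides of $T_wR$ tend to infinity, while $T_wL_k$ has a bounded basis by \eqref{regularrange} and Lemma \ref{regularlemma} (ii). The number of lattice points is therefore asymptotic to the area divided by the covolume. This proves the first estimate.

The other requests active at level $k$ are of two types:
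\begin{enumerate}
\item[(a)] if $k \ge 1$, the marked $k$-cells and the threads with $s=k-1$;
\item[(b)] if $k<J$, the marked $(k+1)$-cells and the threads with $r=k+1$.
\end{enumerate}

Consider (a). The block $R$ is a single column of $|R|/(a_kb_k)=O(M^4n|R|)$ cells, and its $k$-height tends to infinity. At every point of a marked $k$-cell, one of $U_kx \pm V_ky$ is within $O(M/D)$ of an integer. Along a vertical line this condition is periodic, with a period of $k$-length at most $D$, and it holds on a proportion $O(M/D)$ of each period. Hence $R$ contains $O(M^5/D)\,n|R|$ marked $k$-cells.

If a thread has $s=k-1$, then $p_{k-1}$ is within $k$-distance $2C$ of $\Sigma_k$ by Lemma \ref{transitionlemma} (ii). By \eqref{targetestimate} and the definition of the target, $z$ is within $k$-distance $o(1)$ of $p_{k-1}$. So $z$ lies in a marked $k$-cell. By Lemma \ref{regularlemma} (ii) at the width $w_k$, each cell contains only $O(1)$ such targets. This settles (a).

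Type (b) is handled in the same way with the coordinates exchanged. Now $R$ is a single row of $(k+1)$-cells, and we use the statement about the image in Lemma \ref{transitionlemma} (ii).
\end{proof}

We choose $D$ so that the factor $O(M^5/D)$ is at most $\beta/4$. It is essential that this choice does not depend on $J$. By \eqref{Ndefinition}, Lemma \ref{routinglemma} now applies, and gives $N$ chains. We turn them into a permutation in two steps.

\medskip

\noindent\textbf{Step 1.} We give each chain a row. If it carries a thread with $r=0$, it gets the main row of that thread. By Lemma \ref{routinglemma} (ii) there is at most one such thread per chain, and every main row is used exactly once.

For each block $R$ of level $0$, this leaves $(\beta/2+o(1))n|R|$ chains starting at $R$ without a row, by Lemma \ref{loadlemma}. The block has width $M^{-2}$ and height $\asymp n^{-0.55}$. By Lemma \ref{rowlemma} (iii), there are $(\beta+o(1))n|R|$ spare rows $i$ with $(x_i,i/n) \in R$. Give the remaining chains distinct rows from among these. Then $(\beta/2+o(1))n|R|$ of these spare rows stay unused.

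In the same way, using the blocks of level $J$, give each chain its own column. Place a point where the row and the column of each chain meet. It lies in all blocks of the chain.

\medskip

\noindent\textbf{Step 2.} Exactly $n-N$ rows and $n-N$ columns are still unused, all of them spare. Represent an unused row by $(x_i,i/n)$, and an unused column by $(i/n,x_i)$. Divide $[0,1)^2$ into $M^4$ squares of side $M^{-2}$. By Step 1, each square contains $(\beta/2+o(1))nM^{-4}$ representatives of either kind.

Order the squares so that consecutive squares share a side. List the unused rows square by square, in any order within each square, and do the same for the columns. Place a point where the $l$th row meets the $l$th column, for every $l$. The positions in the two lists at which a given square ends differ by $o(n)$. Hence paired representatives lie in the same square or in consecutive squares.

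\medskip

The $n$ points placed in the two steps form a set $P_{\pi}$. We record its properties.

\begin{lem}\label{propertieslemma} The set $P_{\pi}$ satisfies the following.
\begin{enumerate}
\item[(i)] For each thread $(p_k)_{r \le k \le s}$ there is a point $z^* \in P_{\pi}$ with
\[ |x(z^*)-x(p_k)| \le 3Cw_{k+1}, \qquad |y(z^*)-y(p_k)| \le \frac{3C}{nw_k} \qquad (r \le k \le s). \]
\item[(ii)] Every marked cell contains a point of $P_{\pi}$.
\item[(iii)] The point of $P_{\pi}$ in row $i$ has first coordinate within $2M^{-2}$ of $x_i$ in $\T$. The same holds for the second coordinate of the point in column $i$.
\end{enumerate}
\end{lem}

\begin{proof} Let $z$ be the target of a thread, and $z^*$ the point of its chain, both lifted to the same unit square. If $s=J$, then $x(z^*)=x(z)$. Otherwise the thread is active at level $s+1$, so $|x(z^*)-x(z)| \le a_{s+1} \le w_{k+1}$ for $k \le s$. Similarly, $y(z^*)=y(z)$ if $r=0$, and otherwise $|y(z^*)-y(z)| \le b_r \le 1/(nw_k)$ for $k \ge r$. Together with \eqref{targetestimate}, this gives (i).

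The point of the chain assigned to a marked $j$-cell lies in the two blocks whose intersection is that cell. This gives (ii).

For main rows, (iii) follows from (i) with $k=0$. For a spare row used in Step 1, the point and $(x_i,i/n)$ lie in the same block of width $M^{-2}$. For a row used in Step 2, the first coordinate of the point is that of a representative in the same or a neighboring square. Columns are treated in the same way.
\end{proof}

\subsection{Proof of Theorems \ref{maintheorem} and \ref{permutationtheorem}}

\begin{proof}[Proof of Theorem \ref{permutationtheorem}] Let $B$ be a box of width $w$ and height $H$, with $wH>2/n$. We show that it meets $P_{\pi}$.

Assume first that $H \le 2M/n$, and let $k=\lceil nH \rceil-1$. As $w \le 1$, we have $nH>2$, so $2 \le k \le 2M-1$. The box crosses at least $k$ consecutive rows. By Lemmas \ref{rowlemma} (ii) and \ref{propertieslemma} (iii), the first coordinates of the points in these rows have all gaps at most
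\[ \frac{1.94}{k+1}+\frac{4}{M^2}<\frac{2}{k+1} \le \frac{2}{nH}<w . \]
Hence one of these points lies in $B$. The case $w \le 2M/n$ is symmetric.

Otherwise both sides exceed $2M/n$. Shrinking $B$, we may then assume that $wH=2/n$ and that both sides are at least $2M/n$. In particular $M/n \le w \le 1/M$, and one of the following two cases holds.

\medskip

\noindent\textit{Case 1: $Mw_{k+1} \le w \le w_k/M$ for some $0 \le k \le J$.} By \eqref{regularrange} and Lemma \ref{regularlemma} (i), there is a point $p \in L_k \cap 0.985B$. Apply Lemma \ref{propertieslemma} (i) to its thread. The resulting point $z^*$ differs from $p$ by at most $3Cw/M \le 0.003w$ horizontally, and by at most $0.003H$ vertically. Hence $z^* \in B$.

\medskip

\noindent\textit{Case 2: $w_j/M<w<Mw_j$ for some $1 \le j \le J$.} Both sides of $B$ have $j$-length between $1/M$ and $2M$. If the center of $B$ is within $j$-distance $2M$ of $\Sigma_j$, then it lies in a marked $j$-cell. This cell has $j$-diameter at most $M^{-2}$, so it is contained in $B$, and Lemma \ref{propertieslemma} (ii) applies.

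If not, then $B$ lies in a single rhombus $Q$, at $j$-distance more than $M$ from $\Sigma_j$. Let $v=(x(\tau_Q),0)$. By \eqref{regularrange} and Lemma \ref{regularlemma} (i), there is a point $p \in L_{j-1}$ with $p+v \in 0.985B$. Since $\| v \|_j \le C$, the point $p$ lies in $Q$ and in the domain of $\Phi_j$. Its thread therefore contains both $p_{j-1}=p$ and $p_j=\Phi_j(p)$. We use Lemma \ref{propertieslemma} (i) with $k=j$ for the first coordinate, and with $k=j-1$ for the second:
\[ |x(z^*)-x(\Phi_j(p))| \le 3Cw_{j+1}, \qquad |y(z^*)-y(p)| \le \frac{3C}{nw_{j-1}} . \]
Combined with Lemma \ref{transitionlemma} (iii), this yields
\[ \| z^*-(p+v) \|_j \le M^{-2}+o(1)<\frac{0.0075}{M} . \]
Thus $z^* \in B$ in this case too.

\medskip

We have shown that $\disp(P_{\pi}) \le 2/n$, and equality follows from Lemma \ref{lowerlemma}.

It remains to count the permutations. In Step 2, the rows in each of the $M^4$ squares may be listed in any order, and different orders give different permutations. Each square has $(\beta/2+o(1))nM^{-4}$ rows, so by Stirling's formula the number of choices is
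\[ \exp \left( \left( \frac{\beta}{2}+o(1) \right) n \log n \right) . \]
As $\beta/2>1/200$, this exceeds $n^{n/200}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}] Lemma \ref{lowerlemma} gives $\disp(n) \ge 2/n$, and Theorem \ref{permutationtheorem} gives $\disp(n) \le 2/n$ for all large $n$.
\end{proof}

\begin{thebibliography}{9}
\footnotesize

\bibitem{BE} V. E. Bene\v{s}: \textit{Mathematical Theory of Connecting Networks and Telephone Traffic.} Academic Press, New York, 1965.

\bibitem{BH} S. Breneis and A. Hinrichs: \textit{Fibonacci lattices have minimal dispersion on the two-dimensional torus.} In: Discrepancy Theory, Radon Ser. Comput. Appl. Math. 26, De Gruyter, Berlin, 2020. arXiv:1905.03856.

\bibitem{BC} B. Bukh and T.-W. Chao: \textit{Empty axis-parallel boxes.} Int. Math. Res. Not. IMRN 2022, 13811--13828.

\bibitem{CLRS} B. Chor, C. E. Leiserson, R. L. Rivest and J. B. Shearer: \textit{An application of number theory to the organization of raster-graphics memory.} J. ACM 33 (1986), 86--104.

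\bibitem{KW} R. Kritzinger and J. Wiart: \textit{Improved dispersion bounds for modified Fibonacci lattices.} J. Complexity 63 (2021), 101522.

\bibitem{LW} T. Lachmann and J. Wiart: \textit{The area of empty axis-parallel boxes amidst 2-dimensional lattice points.} J. Complexity 76 (2023), 101724.

\bibitem{RT} G. Rote and R. F. Tichy: \textit{Quasi-Monte-Carlo methods and the dispersion of point sequences.} Math. Comput. Modelling 23 (1996), 9--23.

\bibitem{SO} V. T. S\'os: \textit{On the distribution mod 1 of the sequence $n\alpha$.} Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 1 (1958), 127--134.

\bibitem{UL} M. Ullrich: \textit{A lower bound for the dispersion on the torus.} Math. Comput. Simulation 143 (2018), 186--190.

\end{thebibliography}

\end{document}
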